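\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\title[Spherically symmetric flows by contraction]{A contraction proof of existence and uniqueness for spherically symmetric compressible flows with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averaging over concentric balls is bounded on $L^p$ for $1<p\le\infty$, and it recovers a radial vector field from its divergence. We use this to rewrite the spherically symmetric isentropic Navier--Stokes system, in Lagrangian coordinates, as one scalar parabolic equation for the effective viscous flux, with a time-independent self-adjoint principal part.

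A single contraction estimate then gives both the existence theorem and the uniqueness theorem of X.~Huang for weak solutions in a ball of dimension two or three, with bounded positive density, $H^1$ velocity and any $\gamma>1$. No compactness argument or a priori density estimate is needed. Some regularity assertions in the original statement require a weight at $t=0$. We prove them with the weight, and determine exactly the data for which the unweighted statement is true.
\end{abstract}

\maketitle

\section{Introduction and main results}

The density $\rho$ and the velocity $U$ of a viscous isentropic gas obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho U)=0,\\
(\rho U)_t+\dv(\rho U\otimes U)+\nabla P=\mu\Delta U+(\mu+\lambda)\nabla\dv U .
\end{cases}
\end{equation}
Here $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and the constant viscosities satisfy $\mu>0$, $2\mu+N\lambda\ge0$. The gas fills the ball $\Omega=B_R\subset\mathbb R^N$, $N=2,3$, and we impose
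\begin{equation}\label{IBC}
(\rho,U)|_{t=0}=(\rho_0,U_0),\qquad U|_{\partial\Omega}=0 .
\end{equation}
Put $r=|x|$. A scalar function is \emph{radial} if it depends on $x$ only through $r$, and a vector field is radial if it is such a function times $x$. All data and solutions below are radial, and
\begin{equation}\label{data}
\rho_0\in L^\infty(\Omega),\qquad \rho_0\ge\underline\rho>0,\qquad U_0\in H^1_0(\Omega)^N .
\end{equation}

For smooth data without vacuum, local solvability goes back to Nash \cite{Nash}. Global weak solutions of finite energy were constructed by Lions \cite{Lions} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and under spherical symmetry, for all $\gamma>1$, by Jiang and Zhang \cite{JZ}. More regular weak solutions, whose density is bounded but may jump, were obtained by Hoff \cite{Hoff95} and Desjardins \cite{Des}.

Uniqueness for such densities is usually approached through a bound for $\nabla U$ in $L^1(0,T;L^\infty)$; see Hoff \cite{Hoff06}. Danchin, Fanelli and Paicu \cite{DFP} obtained this bound for nearly constant densities with striated regularity. For recent related results see \cite{FM} on heat-conducting fluids and \cite{PV} on the two-dimensional torus. Huang \cite{Huang} observed that $\|\nabla U\|_{L^\infty}\le C\|\dv U\|_{L^\infty}$ for radial fields, and used this to treat local existence and uniqueness for the data \eqref{data}. Our purpose is a short, self-contained proof of his two theorems.

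Set
\[
\kappa=2\mu+\lambda>0,\quad G=\kappa\dv U-P,\quad P_0=a\rho_0^\gamma,\quad G_0=\kappa\dv U_0-P_0,
\]
and write $\dot f=f_t+U\cdot\nabla f$. We abbreviate $\|\cdot\|_{L^p(\Omega)}$ to $\|\cdot\|_p$ and $L^s(0,T;L^p(\Omega))$ to $L^sL^p$, and similarly for Sobolev spaces. Radial fields are curl free, so the pressure and viscous forces add up to $\nabla G$. Accordingly, a \emph{weak solution} on $(0,T)$ is a radial pair $0\le\rho\in L^\infty L^\infty$, $U\in L^\infty H_0^1$ such that
\begin{equation}\label{weak}
\iint\rho\dot\varphi+\int\rho_0\varphi(0)=0,\qquad
\iint(\rho U\cdot\dot\psi-G\dv\psi)+\int\rho_0U_0\cdot\psi(0)=0
\end{equation}
for all smooth, or equivalently Lipschitz, $\varphi,\psi$ with compact support in $[0,T)\times\Omega$.

\begin{theorem}\label{T1}
Let $N=2,3$ and $\gamma>1$, and assume \eqref{data}. For some $T>0$, problem \eqref{NS}--\eqref{IBC} has a weak solution on $(0,T)$ with
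\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\rho,\ \rho^{-1}\in L^\infty L^\infty,\qquad \nabla U\in L^\infty L^2,\\
&\rho\dot U,\ t^{1/2}\nabla\dot U\in L^2L^2,\\
&t^{(N-2)/4}\dv U,\ t^{(N-2)/4}\nabla U\in L^2L^\infty .
\end{aligned}\right.
\end{equation}
If $G_0\in H^1$, the same holds with the powers of $t$ omitted.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Huang} (we refer to the January 2015 preprint) asserts these bounds without powers of $t$ and without a condition on $G_0$. In that form it is false. By Theorem \ref{T1} and Proposition \ref{P} below, the unweighted list holds \emph{if and only if} $G_0\in H^1$. For general data, the only changes are the weight on $\nabla\dot U$ and, when $N=3$, the weight in the last line. The zero trace of $U_0$, implicit in \cite{Huang}, is forced by the boundary condition.
\end{remark}

\begin{remark}
The existence proof in \cite{Huang} bounds the density by means of a representation formula and Caffarelli--Kohn--Nirenberg inequalities. It refers to \cite{Des} for the higher energy estimate and the construction of solutions. We instead take as the only unknown the flux $g=G\circ X$ along the flow $X$ of $U$, and solve
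\[
g_t-\kappa\dv(\rho_0^{-1}\nabla g)=F(g)
\]
by contraction. The Jacobian of $X$ is an explicit function of $g$, and $X$ is an explicit function of the ball average of that Jacobian. Hence the second-order terms in $F$ have coefficients of size $O(t^{1-N/4})$ in $L^\infty$, however rough $\rho_0$ is, and the energy estimates for the left side suffice.

Several ingredients are borrowed. The radial identity behind Lemma \ref{L1} is the one used in \cite{Huang}. The flux and the time weights are used as in \cite{Hoff95}. Explicit integration of the density along particle paths goes back to Kazhikhov and Shelukhin \cite{KS} and also appears in \cite{Huang}. Contraction in Lagrangian coordinates follows Danchin \cite{Dan}. Our equation for $g$ is a radial counterpart of the one-dimensional equation used by Li and Xin \cite{LX}.
\end{remark}

\begin{theorem}\label{T2}
Assume \eqref{data} and let $0<T<\infty$. There is at most one weak solution on $(0,T)$ such that
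\begin{equation}\label{class}
\nabla U\in L^1L^\infty,\qquad \rho\dot U,\ t^{1/2}\nabla\dot U\in L^2L^2 .
\end{equation}
\end{theorem}

\begin{remark}
The class \eqref{class} contains both \eqref{reg} and the unweighted class, so Theorem 1.2 of \cite{Huang} follows. The proof given there is a separate energy estimate in mass coordinates. It uses one radius function for both solutions, although the radius depends on the solution. Here that dependence is part of $F$, and no further estimate is needed.
\end{remark}

The weights cannot be dispensed with.

\begin{proposition}\label{P}
{\rm(i)} If a weak solution satisfies \eqref{class} and $\nabla\dot U\in L^2L^2$, then $G_0\in H^1$. This excludes, for instance, $U_0=0$ with $\rho_0$ jumping across a sphere.

{\rm(ii)} Let $N=3$ and $0\le\sigma<1/4$. There are data \eqref{data} for which no weak solution, on any time interval, has $t^\sigma\dv U\in L^2L^\infty$.
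\end{proposition}

\section{Proof of Theorem \ref{T1}}

Throughout this section $0<T\le1$, and
\[
\nu=1-\frac N4,\qquad k=2-\frac2N,\qquad w(t)=t+\tau .
\]
We take $\tau=0$ in general; the choice $\tau=T$ gives the last assertion of the theorem. In Lemmas \ref{L1}--\ref{L3}, constants do not depend on $T$ or $\tau$.

For radial $f$, let $Mf(x)=N\int_0^1f(sx)s^{N-1}ds$ be the mean of $f$ over $B_{|x|}$.

\begin{lemma}\label{L1}
Let $f\in L^p$ be radial, $2\le p\le\infty$. Then $\|Mf\|_p\le2\|f\|_p$ and $r(Mf)_r=N(f-Mf)$. The only radial field $V\in L^2$ with $\dv V=f$ is $V=\frac xNMf$. It satisfies
\begin{equation}\label{rad}
\|V/r\|_p+\|\nabla V\|_p\le C\|f\|_p,\qquad |V|\le Cr^{1-N/2}\|f\|_2,
\end{equation}
and it vanishes on $\partial\Omega$ if and only if $\int f=0$.
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\|Mf\|_p\le N\int_0^1s^{N-1-N/p}ds\,\|f\|_p\le2\|f\|_p$. Differentiating $r^NMf=N\int_0^rf(s)s^{N-1}ds$ gives the formula for $(Mf)_r$. Hence
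\[
\nabla V=\tfrac1N(Mf)I+(f-Mf)\,\frac{x\otimes x}{r^2},
\]
which yields $\dv V=f$ and the first bound. The second is the Cauchy--Schwarz inequality on $B_r$, and the trace is read off from $Mf(R)$. A radial field with zero divergence equals $cx/r^N$, which is in $L^2$ only if $c=0$.
\end{proof}

Let $A$ be the nonnegative self-adjoint operator on radial $L^2$ functions associated with the form $\kappa\int\rho_0^{-1}\nabla g\cdot\nabla h$ on radial $H^1$ functions. Thus $\|A^{1/2}g\|_2$ is comparable to $\|\nabla g\|_2$. Let $E$ and $Y$ be the Banach spaces of radial functions with norms
\[
\|g\|_E=\|g\|_{L^\infty L^2}+\|w^{1/2}Ag\|_{L^2L^2},\qquad
\|f\|_Y=\|f\|_{L^1L^2}+\|w^{1/2}f\|_{L^2L^2}.
\]
The subscript ``loc'' refers to compact subintervals of $(0,T]$.

\begin{lemma}\label{L2}
{\rm(i)} A radial $g\in H^1$ lies in $D(A)$ if and only if $\rho_0^{-1}\nabla g\in H_0^1$. In that case $\kappa\rho_0^{-1}\nabla g=-\frac xNMAg$ and
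\begin{equation}\label{int}
\|g\|_\infty\le C\big(s^{\nu-1}\|g\|_2+s^\nu\|Ag\|_2\big)\qquad(0<s\le2).
\end{equation}

{\rm(ii)} Let $f\in Y$ and let $g_0\in L^2$ be radial, with $g_0\in H^1$ if $\tau>0$. The problem $g_t+Ag=f$, $g(0)=g_0$ has a solution $g\in C([0,T];L^2)$ with
\begin{equation}\label{lin}
\|g\|_E+\|\nabla g\|_{L^2L^2}+\|w^{1/2}g_t\|_{L^2L^2}
\le C_0\big(\|g_0\|_2+\tau^{1/2}\|\nabla g_0\|_2+\|f\|_Y\big),
\end{equation}
where the term with $\nabla g_0$ is absent if $\tau=0$. It is the only solution in $E$ such that $g_t\in L^1_{\rm loc}L^2$ and $g(t)\rightharpoonup g_0$ in $L^2$ as $t\to0$.
\end{lemma}

\begin{proof}
(i) If $Ag=f$, then $\dv(\kappa\rho_0^{-1}\nabla g)=-f$ and $\int f=0$, so Lemma \ref{L1} applies. The converse is an integration by parts. By \eqref{rad}, $|g_r|\le Cr^{2\nu-1}\|Ag\|_2$. Since $2\nu\le1$, it follows that
\[
|g(x)|\le|g(y)|+C|x-y|^{2\nu}\|Ag\|_2 .
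\]
Averaging over $y\in\Omega\cap B(x,\sqrt s)$, a set of measure at least $cs^{N/2}$, gives \eqref{int}.

(ii) Since $A$ has compact resolvent, we may expand in its eigenfunctions. Each coefficient solves a scalar linear ODE, which proves uniqueness. The partial sums satisfy, with $f$ replaced by its projection,
\begin{gather*}
\tfrac12\tfrac{d}{dt}\|g\|_2^2+\|A^{1/2}g\|_2^2=(f,g),\\
\tfrac{d}{dt}\big(w\|A^{1/2}g\|_2^2\big)+w\|g_t\|_2^2+w\|Ag\|_2^2=w\|f\|_2^2+\|A^{1/2}g\|_2^2 .
\end{gather*}
Integrating the first identity and then the second gives \eqref{lin}. The same bound for differences shows that the partial sums converge.
\end{proof}

We now define the nonlinearity. As $w\ge t$ and $\nu\le1/2$, we have
\begin{equation}\label{wint}
\int_0^tw^{\nu-1}+\Big(\int_0^tw^{2\nu-1}\Big)^{1/2}\le Ct^\nu .
\end{equation}
So \eqref{int} with $s=w$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{L1inf}
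\int_0^t\|g\|_\infty\le Ct^\nu\|g\|_E .
\end{equation}
Given $g\in E$, let $J>0$ solve
\begin{equation}\label{ode}
\kappa J_t=J(g+\Pi),\qquad \Pi=P_0J^{-\gamma},\qquad J(0)=1 .
\end{equation}
This equation is linear in $J^\gamma$, and its solution is
\begin{equation}\label{J}
J^\gamma(t)=e^{\phi(t)}+\frac{\gamma P_0}\kappa\int_0^te^{\phi(t)-\phi(s)}ds,\qquad \phi(t)=\frac\gamma\kappa\int_0^tg .
\end{equation}
Put
\[
q=MJ,\qquad z=\frac{J_t}J=\frac{g+\Pi}\kappa,\qquad m=\frac{q_t}q=\frac{M(Jz)}q,
\]
and
\begin{gather*}
\alpha=1-q^k/J,\qquad \beta=kq^{k-1}(q/J-1),\\
F(g)=\alpha Ag+\beta MAg+\gamma\Pi z-\kappa\big(z^2-kzm+\tfrac k2m^2\big).
\end{gather*}
Lemma \ref{L4} will identify $J$, $\Pi$ and $z$ with the Jacobian, the pressure and $\dv U$ along the flow. The next lemma is the contraction estimate.

\begin{lemma}\label{L3}
If $\|g\|_E,\|\bar g\|_E\le K$, then $C_K^{-1}\le J\le C_K$, $\|J(t)-1\|_\infty\le C_Kt^\nu$, and
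\[
\|F(g)-F(\bar g)\|_Y\le C_KT^\nu\|g-\bar g\|_E .
\]
Moreover $\|F(0)\|_Y\le CT$.
\end{lemma}

\begin{proof}
Write $\delta$ for the difference between a quantity built from $g$ and the same quantity built from $\bar g$. By \eqref{L1inf} and \eqref{J}, $J$ has the stated bounds and $\|\delta J\|_\infty\le C_Kt^\nu\|\delta g\|_E$. The same is then true of the average $q$. Now $\alpha$ and $\beta$ are smooth functions of $(J,q)\in(0,\infty)^2$ that vanish at $(1,1)$. Using also Lemma \ref{L1} and \eqref{int}, we get for a.e.\ $t$
\begin{align*}
\|\alpha\|_\infty+\|\beta\|_\infty&\le C_Kw^\nu,\\
\|\delta\alpha\|_\infty+\|\delta\beta\|_\infty+\|\delta\Pi\|_\infty&\le C_Kw^\nu\|\delta g\|_E,\\
\|\Pi\|_\infty+\|z\|_\infty+\|m\|_\infty&\le C_K\big(w^{\nu-1}+w^\nu\|Ag\|_2\big),\\
\|\delta z\|_2+\|\delta m\|_2&\le C_K\|\delta g\|_E .
\end{align*}
Each term of $F$ is a product of two factors, so
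\[
\|\delta F\|_2\le C_Kw^\nu\|A\delta g\|_2+C_K\big(w^{\nu-1}+w^\nu\|Ag\|_2+w^\nu\|A\bar g\|_2\big)\|\delta g\|_E .
\]
By \eqref{wint} and $w\le2T$, the functions $w^{\nu-1}$ and $w^{\nu-1/2}h$, where $\|h\|_{L^2(0,T)}\le1$, have norm at most $CT^\nu$ in $L^1(0,T)$ and in $L^2(0,T;w\,dt)$. This proves the estimate for $\delta F$. Finally, $F(0)$ is a bounded function.
\end{proof}

For $g\in E$, let $Sg$ be the solution of
\[
h_t+Ah=F(g),\qquad h(0)=G_0
\]
given by Lemma \ref{L2}. It remains to relate $S$ to the Navier--Stokes system.

\begin{lemma}\label{L4}
Let $\tau=0$. The map $(\rho,U)\mapsto g=G\circ X$, where $X$ is the flow of $U$, is a bijection from the weak solutions satisfying \eqref{class} onto the fixed points of $S$ in $E$. For each such solution $\rho^{-1}$ is bounded and, for a.e.\ $t$,
\begin{equation}\label{comp}
\|\nabla U\|_\infty\le C(1+\|g\|_\infty),\qquad C^{-1}\|Ag\|_2\le\|\nabla\dot U\|_2\le C\|Ag\|_2 .
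\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The change of variables.} Let $\rho\in L^\infty L^\infty$ and $U\in L^\infty H_0^1\cap L^1W^{1,\infty}$ be radial. The flow $X=\theta(t,r)x$ consists of uniformly bi-Lipschitz maps of $\overline\Omega$ onto itself. For $J=\det\nabla X$, Liouville's formula and the volume of $X(t,B_r)$ give
\begin{equation}\label{flow}
J_t=J\,(\dv U)\circ X,\qquad \theta^N=MJ,\qquad (r\theta)_r=J\theta^{1-N}.
\end{equation}
By \eqref{rad}, $U$ is bounded away from $x=0$, so the map $(t,x)\mapsto(t,X)$ is locally bi-Lipschitz there. The Sobolev chain rule therefore applies, the line $x=0$ being negligible for time derivatives. In particular, $\dot U\in L^2L^2$ if and only if $X_{tt}\in L^2L^2$, and then $X_{tt}=\dot U\circ X$.

Since $\iint\rho\dot\varphi=\iint J(\rho\circ X)(\varphi\circ X)_t$, the first identity in \eqref{weak} is equivalent to $\rho\circ X=\rho_0/J$. If this holds and $X_{tt}\in L^2L^2$, integration by parts in $t$ gives
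\[
\iint\rho U\cdot\dot\psi=\iint\rho_0X_t\cdot(\psi\circ X)_t=-\int\rho_0X_t(0)\cdot\psi(0)-\iint\rho\dot U\cdot\psi .
\]
So the second identity in \eqref{weak} says that $X_t(0)=U_0$ and $\rho\dot U=\nabla G$. By \eqref{flow}, the last equation reads, with $g=G\circ X$,
\begin{equation}\label{mom}
\rho_0X_{tt}=\theta^{N-1}\nabla g .
\end{equation}

\emph{Step 2. The divergence of \eqref{mom}.} Now start from any $g\in E$, define $J$ by \eqref{J}, and put $\theta=q^{1/N}$, $X=\theta x$. Lemma \ref{L1} gives
\begin{equation}\label{qr}
rq_r=N(J-q),\qquad rm_r=NJ(z-m)/q .
\end{equation}
Thus $\theta^{\pm1}$ and $r\theta_r$ are bounded. By \eqref{rad}, multiplication by a power of $\theta$ is an isomorphism of the radial fields in $H^1$, and of those in $W^{1,\infty}$. Differentiating $\theta^N=MJ$ in time gives
\begin{equation}\label{Xt}
\theta^{N-1}X_t=\tfrac xNMJ_t,\qquad\text{that is,}\qquad J_t=\dv(\theta^{N-1}X_t).
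\end{equation}
Differentiating this and \eqref{ode} once more,
\[
\theta^{N-1}X_{tt}=\tfrac xN\big(MJ_{tt}-\tfrac k2\,mMJ_t\big),\qquad
\kappa J_{tt}=J\big(g_t-\gamma\Pi z+\kappa z^2\big).
\]
Here $z,m,rm_r\in L^1L^\infty$ and $J_t\in L^\infty L^2$. Hence the conditions $X_{tt}\in L^1_{\rm loc}H^1$, $J_{tt}\in L^1_{\rm loc}L^2$ and $g_t\in L^1_{\rm loc}L^2$ are equivalent. Suppose that they hold. From $\dv(\frac xNhMf)=hf+\frac rNh_rMf$, \eqref{qr} and Lemma \ref{L2}(i), we obtain
\begin{align*}
\kappa\dv(\theta^{N-1}X_{tt})&=J\big(g_t-\gamma\Pi z+\kappa(z^2-kzm+\tfrac k2m^2)\big),\\
-\kappa\dv(q^k\rho_0^{-1}\nabla g)&=q^kAg+kq^{k-1}(J-q)MAg .
\end{align*}
As $q^k=\theta^{2N-2}$, the sum of these identities is
\[
\kappa\dv\Big(\theta^{N-1}\big(X_{tt}-\theta^{N-1}\rho_0^{-1}\nabla g\big)\Big)=J\big(g_t+Ag-F(g)\big).
\]
By the uniqueness in Lemma \ref{L1}, equation \eqref{mom} is equivalent to $g_t+Ag=F(g)$.

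\emph{Step 3. Solutions give fixed points.} Let $(\rho,U)$ be a weak solution satisfying \eqref{class}. By Step 1, $\rho\circ X=\rho_0/J$ is bounded below. So $\dot U\in L^2L^2$, and \eqref{mom} holds. We have $X_t\in L^\infty H_0^1$ and $t^{1/2}X_{tt}\in L^2H^1$, whence $X_{tt}\in H_0^1$ for a.e.\ $t$. By \eqref{flow}, $\theta^{\pm1}$ and $r\theta_r$ are bounded. Therefore \eqref{mom} and Lemma \ref{L2}(i) give $g\in E$ and the second part of \eqref{comp}. The first part follows from \eqref{rad}.

By \eqref{flow}, $J$ solves \eqref{ode}. So $J$ and $X$ are the functions built from $g$ in Step 2; in particular $g$ determines $(\rho,U)$. Step 2 also gives $g_t\in L^1_{\rm loc}L^2$ and $g_t+Ag=F(g)$. As $t\to0$, we have $J\to1$ uniformly and $X_t\to U_0$ in $L^2$. Since $J_t$ is bounded in $L^2$, \eqref{Xt} gives $J_t\rightharpoonup\dv U_0$, and so $g\rightharpoonup G_0$. By Lemma \ref{L2}(ii), $g=Sg$.

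\emph{Step 4. Fixed points give solutions.} Let $g=Sg$ and define $X$ as in Step 2. Then \eqref{mom} holds, so Lemma \ref{L2} gives $X_{tt}\in L^2L^2$ and $t^{1/2}X_{tt}\in L^2H_0^1$. By \eqref{Xt},
\[
X_t\in C([0,T];H^1)\cap L^1W^{1,\infty},\qquad X_t(0)=\tfrac xNM\dv U_0=U_0 .
\]
Both $X_t(0)$ and $X_{tt}$ have zero trace. Hence so does $X_t$, and $\theta(t,R)=1$. Since $(r\theta)_r=J\theta^{1-N}$ is bounded above and below, the maps $X(t)$ are uniformly bi-Lipschitz from $\overline\Omega$ onto itself, with Jacobian $J$. Define
\[
U=X_t\circ X^{-1},\qquad \rho=(\rho_0/J)\circ X^{-1}.
\]
Then $U\in L^\infty H_0^1\cap L^1W^{1,\infty}$ has flow $X$, and comparing \eqref{flow} with \eqref{ode} gives $G\circ X=g$. By Step 1, $(\rho,U)$ is a weak solution, and it satisfies \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Existence.} Take $\tau=0$ and $K=C_0(\|G_0\|_2+1)$. On the ball $\|g\|_E\le K$, Lemmas \ref{L2} and \ref{L3} give
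\begin{equation}\label{contr}
\|Sg-S\bar g\|_E\le C_0C_KT^\nu\|g-\bar g\|_E
\end{equation}
and $\|Sg\|_E\le C_0(\|G_0\|_2+CT+C_KT^\nu K)$. For small $T$, $S$ is thus a contraction of this ball into itself. By Lemma \ref{L4}, its fixed point $g$ yields a weak solution satisfying the first two lines of \eqref{reg}.

\emph{Step 2. The last line of \eqref{reg}.} Put $\sigma=(N-2)/4=1/2-\nu$. By \eqref{comp} it suffices to show that $t^\sigma g\in L^2L^\infty$, which we do by a Hardy-type argument. For $0<t<T/2$ let $h(t)=g(t)-g(2t)$. By \eqref{int} with $s=t$,
\[
t^{2\sigma}\|h\|_\infty^2\le C\big(t^{-1}\|h\|_2^2+t\|Ah\|_2^2\big)
\le C\int_t^{2t}\|g_t(s)\|_2^2\,ds+Ct\|Ah\|_2^2 .
\]
The right side is integrable on $(0,T/2)$, by Fubini's theorem and \eqref{lin}. The norm $I_\varepsilon=\|t^\sigma g\|_{L^2(\varepsilon,T;L^\infty)}$ is finite for $\varepsilon>0$. Writing $g(t)=h(t)+g(2t)$ on $(\varepsilon,T/2)$, we get
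\[
I_\varepsilon\le I_{T/2}+\|t^\sigma h\|_{L^2(0,T/2;L^\infty)}+2^{-1/2}I_\varepsilon .
\]
Hence $I_\varepsilon$ stays bounded as $\varepsilon\to0$.

\emph{Step 3. The case $G_0\in H^1$.} Repeat Step 1 with $\tau=T$ and $K=C_0(\|G_0\|_2+\|\nabla G_0\|_2+1)$. The resulting $g$ is also a fixed point for $\tau=0$, and now $Ag\in L^2L^2$. By \eqref{int} with $s=1$, $g\in L^2L^\infty$. So \eqref{comp} gives $\nabla\dot U\in L^2L^2$ and $\nabla U\in L^2L^\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Take two weak solutions satisfying \eqref{class}, and let $\tau=0$. By Lemma \ref{L4}, on $(0,\min\{T,1\})$ they correspond to fixed points $g,\bar g$ of $S$. Let $K$ bound the norms of both. Restriction to a shorter interval $(0,T')$ does not increase these norms, so \eqref{contr} gives, on that interval,
\[
\|g-\bar g\|_E\le C_0C_K(T')^\nu\|g-\bar g\|_E .
\]
Hence the two solutions agree on $(0,T')$ for small $T'$.

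Let $(0,t_0)$ be the largest interval on which they agree, and suppose that $t_0<T$. Step 1 of the proof of Lemma \ref{L4} is valid for any $T$. It shows that, for each solution, $X$ and $J^{\pm1}$ are continuous in time with values in $L^\infty$, and $X_t\in C([0,T];L^2)\cap L^\infty H_0^1$. So the two solutions have a common value at $t_0$, which satisfies \eqref{data} with a new lower bound. Their time translates are weak solutions with this initial value and satisfy \eqref{class}. By the first paragraph they agree beyond $t_0$, a contradiction. \qed

\section{Proof of Proposition \ref{P}}

(i) We may assume that $T\le1$. By \eqref{comp}, $Ag\in L^2L^2$, so $g\in E$ with $\tau=T$. Lemma \ref{L3} gives $F(g)\in L^2L^2$, and hence $g_t\in L^2L^2$. Then $\frac d{dt}\|A^{1/2}g\|_2^2=2(Ag,g_t)$ is integrable on $(0,T)$. So $g(t)$ stays bounded in $H^1$ as $t\to0$, and its limit $G_0$ lies in $H^1$.

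(ii) Choose $2\sigma<b<1/2$, and take
\[
\rho_0=1,\qquad U_0=(r^{-b}-R^{-b})\,x/r\in H_0^1 .
\]
Suppose that a weak solution has $t^\sigma\dv U\in L^2L^\infty$. Then $\ell=1+\|\dv U\|_\infty$ satisfies $\int_0^{\varepsilon^2}\ell\,dt\le C\varepsilon^{1-2\sigma}$. By \eqref{rad}, on $B_\varepsilon$ we have
\[
|U|\le C\varepsilon\ell,\qquad |G|\le C\ell,\qquad \int_{B_\varepsilon}|U|^2\le C\varepsilon^2 .
\]
Let $0\le\zeta\in C_c^\infty([0,1))$ equal $1$ near $0$. Insert $\psi=\zeta(t/\varepsilon^2)\zeta(r/\varepsilon)\,x/\varepsilon$ into \eqref{weak}. Since $|\psi_t|\le C\varepsilon^{-2}$ and $|\nabla\psi|\le C\varepsilon^{-1}$, we obtain for small $\varepsilon$
\[
c\,\varepsilon^{3-b}\le\int U_0\cdot\psi(0)\le C\varepsilon^2\int_0^{\varepsilon^2}\ell\,dt+C\varepsilon^3\le C\varepsilon^{3-2\sigma}.
\]
This is impossible as $\varepsilon\to0$, because $b>2\sigma$. \qed

\end{document}
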